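\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}\newcommand{\fv}{\mathfrak v}
\newcommand{\fe}{\mathfrak e}\newcommand{\ff}{\mathfrak f}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cJ}{\mathcal J}\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}

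\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[$K$-finite and smooth vectors of minimal representations]
{$K$-finite and smooth vectors in the Heisenberg $L^2$-models of minimal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frahm realized the minimal representations of most non-Hermitian simple Lie groups on a space $L^2(\RR^\times\times\Lambda)$ attached to a Heisenberg parabolic subgroup, and he found their lowest $K$-types case by case. We treat all minimal representations of non-Hermitian real or complex groups not of type $A$ or $C$, linear or not. For real groups we prove one closed formula which expresses every $K$-finite vector as a finite sum of Whittaker functions. It covers the double cover of $F_{4(4)}$, which had been left open, and shows that the lowest $K$-type of this group consists of elementary scalar-valued functions. For complex groups we give a generating function for all $K$-finite vectors. In all cases we also determine the space of smooth vectors.
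\end{abstract}

\maketitle

\section*{Introduction}

An irreducible unitary representation of a simple Lie group not of type $A$ is called \emph{minimal} if it is annihilated by the Joseph ideal \cite{Jos76}. The first examples are the two halves of the metaplectic representation on $L^2(\RR^n)$. There one knows the action of a set of generators, the $K$-finite vectors (Hermite functions) and the smooth vectors (Schwartz functions). We obtain the same three pieces of information for the models attached to Heisenberg parabolic subgroups.

Minimal representations were classified by Tamori \cite{Tam19}. For Hermitian groups and for $\mathrm{Sp}(n,\CC)$ we refer to \cite{HKM14,MS17}. The Heisenberg models of the other groups go back to Kazhdan--Savin \cite{KS90} in the split simply-laced case and to Savin \cite{Sav93} for $G_2$. Torasso \cite{Tor97} constructed models of Schr\"odinger type in rank at least three by the orbit method, and the restriction to the Heisenberg parabolic is studied in \cite{GS05,Rum97,Sal06}. Less is known about explicit vectors. Kazhdan--Pioline--Waldron \cite{KPW02} found the spherical vector for the split simply-laced groups over $\RR$ and $\CC$, including $E_8(\CC)$. Kazhdan--Polishchuk \cite{KP04} did the same over $p$-adic fields, where they also described the smooth vectors.

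Frahm \cite{Fra24} computed the Lie algebra action for all non-Hermitian real forms. He then solved, in each case separately, the differential equations for the lowest $K$-type, and integrated the module it generates \cite[Theorems C--F]{Fra24}. His theorems exclude $F_{4(4)}$, for which he suggested a vector-valued model, and the complex groups. He considered a classification-free description of the lowest $K$-type to be out of reach \cite[Chapter 6]{Fra24}.

We give such a description for \emph{all} $K$-types (Theorem~\ref{thm:B}), evaluate it for $F_{4(4)}$, and find its analogue for complex groups (Theorem~\ref{thm:C}). We also characterize the smooth vectors (Theorem~\ref{thm:D}). These are the new results. The realization itself (Theorem~\ref{thm:A}) overlaps with the works just quoted. We prove it for all groups at once, since it comes out of the same argument.

Our starting point is the abstract minimal representation. By Mackey theory it has a vector-valued $L^2$-model. An Iwasawa decomposition reduces the value of a smooth vector at any point to values on one coordinate axis, where $\mathfrak{sl}_2$ acts as in a Kirillov model. This step is related to the restriction to a Lagrangian cone in \cite{KP04}, and to the generalized Whittaker functions of quaternionic representations in \cite{Pol20,LP24}. On the axis, a $K$-finite weight vector is a multiple of a Whittaker function. We find a recursion for the multiples by commuting with the Casimir element of $K$, a device known from \cite{BOO96}. The two operators in this recursion commute, so it can be solved in closed form. The solution also shows that the model is scalar-valued.

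\section{Statement of the results}\label{sec:results}

\subsection{The Lie algebra action}

Let $\FF=\RR$ and let $\fg$ be a Lie algebra from Table~\ref{tab}, or let $\FF=\CC$ and let $\fg$ be a complex simple Lie algebra not of type $A$ or $C$. Let $G$ be the simply connected group with Lie algebra $\fg$. By \cite{Tam19}, these are exactly the non-Hermitian groups outside types $A$ and $C$ that have a minimal representation, and each has exactly one. We call it $\pi$, and we write $\pi^\infty$ and $\pi_K$ for its smooth and its $K$-finite vectors. For $\FF=\CC$, minimality refers to both factors of $\fg\otimes_\RR\CC$. Put $\eta=\dim_\RR\FF$ and $\psi(t)=e^{i\eta\operatorname{Re}t}$.

We use the structure theory in \cite[\S\S2.2, 5.1, 5.2, 6.1, 6.7]{Fra24}. For $\FF=\CC$ we complexify the split form and extend its Cartan involution antilinearly. An $\mathfrak{sl}_2$-triple $(E,H,F)$ with semisimple centralizer $\fm$ defines the grading
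\[ \fg=\FF F\oplus V\oplus(\FF H\oplus\fm)\oplus V^+\oplus\FF E,\qquad v^+=[v,E],\qquad [v,w]=\omega(v,w)F\quad(v,w\in V). \]
There is an element $Z\in\fm$ with eigenvalues $0,\pm2$ on $\fm$, and eigenvalues $3,1,-1,-3$ on the summands of
\[ V=\FF A\oplus\cJ\oplus\cJ^*\oplus\FF B. \]
The subspaces $\Lambda=\FF A\oplus\cJ$ and $\Lambda^*=\cJ^*\oplus\FF B$ are Lagrangian. We normalize $A$, $B$ and the Cartan involution $\theta$ so that
\[ \omega(A,B)=1,\quad H':=[B^+,A]=\tfrac12(H-Z),\quad \theta E=-F,\quad\theta Z=-Z,\quad\theta A=-B^+,\quad\theta B=A^+, \]
and we define the cubic form $n$ on $\cJ$ by $\frac16\ad(x)^3E=n(x)A$. (The vectors $A,B$ of \cite{Fra24} are $\sqrt2$ times ours.) Let $\fg=\fk\oplus\fp$ be the Cartan decomposition and $K=G^\theta$. Let $(\cdot,\cdot)$ be the invariant $\FF$-bilinear form with $(E,F)=1$, and put $\langle X,X'\rangle=-(X,\theta X')$. Finally, set
\[ N=\dim_\FF\Lambda,\qquad \nu=\begin{cases}(N-4)/12&\text{if $\fg$ is exceptional,}\\ (N-4)/4&\text{if $\fg$ is orthogonal.}\end{cases} \]

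Points of $\FF^\times\times\Lambda$ are written $(\lambda,y)=(\lambda,a,x)$, where $y=aA+x$. The analytic subgroup $S$ with Lie algebra $\fs=\FF H\oplus V\oplus\FF F$ acts unitarily on $L^2(\FF^\times\times\Lambda)$ by
\begin{equation}\label{eq:S}
\begin{aligned}
 \exp(w+tF)f(\lambda,y)&=\psi(\lambda t-\omega(y,w))f(\lambda,y)&&(w\in\Lambda^*,\ t\in\FF),\\
 \exp(v)f(\lambda,y)&=f(\lambda,y-\lambda v)&&(v\in\Lambda),\\
 \exp(sH)f(\lambda,y)&=|e^{-s}|^{\eta(N+2)/2}f(e^{-2s}\lambda,e^{-s}y)&&(s\in\FF).
\end{aligned}
\end{equation}
The derived action extends to a representation $\sigma$ of $\fg$ by differential operators, which we recall in Section~\ref{sec:input}.

\begin{table}[ht]
\[
\begin{array}{l|c|c|c|c}
 \fg&N&\nu&m_0&(\alpha,\beta,\gamma)\\\hline
 \so(p,q)&p+q-4&(p+q-8)/4&(p-q)/2&(\frac{p-2}2,\frac{p-q+2}2,\frac{p-2}2)\\
 \fg_{2(2)}&2&-1/6&1&(4/3,5/3,1)\\
 \ff_{4(4)}&7&1/4&1/2&(3/2,2,2)\\
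 \fe_{6(2)}&10&1/2&1&(2,3,3)\\
 \fe_{7(-5)}&16&1&2&(3,5,5)\\
 \fe_{8(-24)}&28&2&4&(5,9,9)\\
 \fe_{6(6)}&10&1/2&0&(3/2,2,5/2)\\
 \fe_{7(7)}&16&1&0&(2,3,4)\\
 \fe_{8(8)}&28&2&0&(3,5,7)
\end{array}
\]
\caption{The real forms. For $\so(p,q)$ we require $p\geq q\geq3$ and $p\geq4$, and either $p+q$ even or $q=3$.}\label{tab}
\end{table}

\subsection{The minimal representation}

For $\FF=\RR$ put $h=i(E-F)$, and let $m_0$ be the largest eigenvalue of $h$ on the lowest $K$-type $\cH_0$ of $\pi$. Put $\varsigma=i$ if $\FF=\RR$ and $m_0\notin\ZZ$, and $\varsigma=1$ otherwise. Let $M_0$ be the analytic subgroup with Lie algebra $\fm$, and let $w_1=\exp\frac\pi2(A+\theta A)$.

\begin{thmalph}\label{thm:A}
The representation $\pi$ can be realized on $L^2(\FF^\times\times\Lambda)$ so that its smooth vectors are smooth functions on which $\fg$ acts by $\sigma$. The group $G$ is generated by $S$, $M_0$ and $w_1$. Here $S$ acts by \eqref{eq:S}, $M_0$ acts for each $\lambda$ by the metaplectic representation on $L^2(\Lambda)$, and
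\begin{equation}\label{eq:w1}
 \pi(w_1)f(\lambda,a,x)=\psi\Big(-\frac{n(x)}{\lambda a}\Big)f(a,-\lambda,x)\times\begin{cases}\varsigma&\text{if $\FF=\RR$ and $\lambda a<0$,}\\1&\text{otherwise.}\end{cases}
\end{equation}
\end{thmalph}

\subsection{$K$-finite vectors}

The space $\cJ$ is a positive Jordan triple system. By the spectral theorem \cite[\S\S3, 11]{Loo77}, every $z\in\cJ$ can be written as
\begin{equation}\label{eq:spectral}
 z=\sum_it_ic_i,\qquad t_i\in\RR,\qquad [[\theta c_i,c_i],c_i]=2c_i,\qquad[\theta c_i,c_k]=0\quad(i\neq k).
\end{equation}
The same holds for $z\in\FF A$, with one term. In both cases put
\[ k(z)=\exp\Big(-\sum_i\arctan(t_i)(c_i+\theta c_i)\Big)\in K. \]
For $z\in\cJ$ let $\cB(z)=\big(1-\ad z\ad\theta z+\frac14(\ad z)^2(\ad\theta z)^2\big)|_\cJ$ be the Bergman operator. We define four functions of $(\lambda,a,x)$:
\begin{gather*}
 \rho=(|\lambda|^2+|a|^2)^{\frac12},\qquad
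 r=\Big(\rho^2+\|x\|^2+\frac{\|dn(x)\|^2}{\rho^2}+\frac{|n(x)|^2}{\rho^4}\Big)^{\frac12},\qquad
 \kappa=k\Big(\frac{|\lambda|}{\lambda\rho}x\Big)k\Big(\frac a\lambda A\Big),\\
 \Phi=\psi\Big(-\frac{\bar a\,n(x)}{\lambda\rho^2}\Big)\Big[(r/\rho)^{\frac N2}\,{\det}_\FF\cB(x/\rho)^{-\frac14}\,r^{-\frac{N+2}4}\Big]^\eta.
\end{gather*}
For exceptional $\fg$ the square bracket equals $\rho^{-(N+2)/6}r^{-(N+2)/12}$, by Lemma~\ref{lem:Iwasawa}.

Now let $\FF=\RR$. We use an orthonormal basis $e_1,\ldots,e_N$ of $\Lambda^*$ to define
\[ Y=\tfrac12(H-i(E+F))\in\fp_\CC,\qquad X_k=\tfrac12(1+\theta)(e_k-ie_k^+)\in\fk_\CC,\qquad D=\sum_{k=1}^NX_k^2\in U(\fk_\CC), \]
and we put
\[ \alpha=1+\tfrac{m_0}2+\nu,\qquad\beta=m_0+\tfrac N4-\nu,\qquad\gamma=\tfrac{m_0}2+\tfrac N4. \]
Let $v_0\in\cH_0$ be a unit vector with $hv_0=m_0v_0$. Let $\cT_j$ be the $K$-span of $v_0\otimes Y^{\otimes j}$ in the finite-dimensional Hilbert space $\cH_0\otimes\fp_\CC^{\otimes j}$. The $K$-map $\tau\mapsto f_\tau$ which sends $v_0\otimes Y^{\otimes j}$ to $d\pi(Y)^jv_0$ identifies $\bigoplus_{j\geq0}\cT_j$ with $\pi_K$ (Lemma~\ref{lem:ladder}). We write $W_{\mu,\nu}$ for Whittaker's function and $(t)_l=t(t+1)\cdots(t+l-1)$.

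\begin{thmalph}\label{thm:B}
Let $\FF=\RR$. There is a constant $c\neq0$ such that for all $j\geq0$, $\tau\in\cT_j$ and $\lambda>0$,
\begin{multline*}
 f_\tau(\lambda,a,x)=c\,\Phi\sum_{l=0}^j\sum_{s\geq0}\frac{(-j)_l(1-\alpha-j)_l(1-\beta-j)_l}{l!\,s!\,2^s}\\
 \times\big\langle D^s\kappa\tau,\ v_0\otimes\overline Y^{\otimes l}\otimes Y^{\otimes(j-l)}\big\rangle\,W_{\frac{m_0}2+j-2l-s,\,\nu}(2r).
\end{multline*}
The sum is finite, and $f_\tau(-\lambda,-a,x)=\varsigma^{-1}f_{w_1^2\tau}(\lambda,a,x)$. In particular, the lowest $K$-type is given by
\[ f_\tau=c\,\Phi\sum_{0\leq s\leq m_0}\frac{\langle D^s\kappa\tau,v_0\rangle}{s!\,2^s}\,W_{\frac{m_0}2-s,\,\nu}(2r)\qquad(\tau\in\cH_0,\ \lambda>0). \]
\end{thmalph}

For the groups not covered in \cite{Fra24} we obtain the following.

\begin{thmalph}\label{thm:C}
\begin{enumerate}
\item Let $\fg=\ff_{4(4)}$, so that $\cJ=\Sym(3,\RR)$, $n=\det$ and $r=\rho^{-2}\det(\rho^2+x^2)^{1/2}$. Put $\phi=\arctan(a/\lambda)$ and $\vartheta=\tr\arctan(x/\rho)$. The lowest $K$-type is spanned by $f_+$ and $\sgn(\lambda)f_-$, where
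\[ f_\pm(\lambda,a,x)=\frac{e^{-r}}{\rho^{3/2}\,r^{1/2}}\exp\Big(-\frac{ia\det x}{\lambda\rho^2}\Big)\,e^{\mp i\phi/2}\cos\Big(\frac\vartheta2\mp\frac\pi4\Big). \]
\item Let $\FF=\CC$. The lowest $K$-type is spanned by $f_0=\Phi\,rK_{2\nu}(2r)$. For $F_4(\CC)$ this is a multiple of
\[ \rho^{-3}r^{-1}e^{-2r}\,\psi\big(-\bar a\det(x)/(\lambda\rho^2)\big). \]
All other $K$-finite vectors are given by \eqref{eq:reduction} and the generating function \eqref{eq:generating}.
\end{enumerate}
\end{thmalph}

\subsection{Smooth vectors}

Regard $\fg$ as a real Lie algebra and consider the maximal domain
\[ \cD_{\max}=\{f\in C^\infty(\FF^\times\times\Lambda):\sigma(u)f\in L^2(\FF^\times\times\Lambda)\text{ for all }u\in U(\fg)\}. \]

\begin{thmalph}\label{thm:D}
For $\FF=\CC$ we have $\pi^\infty=\cD_{\max}$. For $\FF=\RR$, the space $\pi^\infty$ consists of those $f\in\cD_{\max}$ for which the right hand side of \eqref{eq:w1} extends smoothly across $\{a=0\}$ to $\RR^\times\times\Lambda$. This condition cannot be omitted.
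\end{thmalph}

\section{Structure theory}

\subsection{Results from the literature}\label{sec:input}

For $\FF=\RR$, the representation $\sigma$ is the one called $d\pi_{\min}$ in \cite[Propositions 5.5.5 and 5.5.6, \S5.7]{Fra24}. It is a form of Joseph's realization \cite{Jos76}, and $\ff_{4(4)}$ is not excluded in that part of \cite{Fra24}. Let $\fm_0$ be the centralizer of $Z$ in $\fm$. Let $\fu$ be the sum of the negative eigenspaces of $\ad Z$ in $\fg$; it contains $\Lambda^*$ and $(\Lambda^*)^+=\theta\Lambda$. We use the following properties of $\sigma$, the last three of which are read off from the formulas given there.
\begin{enumerate}
\item[(a)] The coefficients of $\sigma(X)$ are polynomials in $\lambda^{\pm1}$ and $y$. The kernel of $\sigma$ is the Joseph ideal.
\item[(b)] The subalgebra $\fm$ acts by the metaplectic representation: if $\omega(b_k,\widehat b_l)=\delta_{kl}$ for bases $(b_k)$, $(\widehat b_l)$ of $V$, then
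\[ 2\sigma(F)\sigma(T)=\sum_{k,l}\omega([T,\widehat b_k],\widehat b_l)\sigma(b_k)\sigma(b_l)\qquad(T\in\fm). \]
In particular $\sigma(T)=-\partial_{[T,y]}-\frac12\tr(\ad T|_\Lambda)$ for $T\in\fm_0$, and hence $\sigma(H')=a\partial_a-\lambda\partial_\lambda$.
\item[(c)] $\sigma(B^+)=-a\partial_\lambda+i\lambda^{-2}n(x)$.
\item[(d)] $(\sigma(X)f)(\lambda,0)=0$ for $X\in\fu$, and
\[ (\sigma(E)f)(\lambda,0)=i\Big(\lambda\partial_\lambda^2+\tfrac{N+2}2\partial_\lambda+\big(\tfrac{N^2}{16}-\nu^2\big)\lambda^{-1}\Big)f(\lambda,0). \]
\end{enumerate}
The constant $N^2/16-\nu^2$ equals $(N+2)(N-1)/18$ for exceptional $\fg$ and $(N-2)/2$ for orthogonal $\fg$, which are the values in \cite{Fra24}.

For $\FF=\CC$ we put $\sigma=\sigma'+\sigma''$. Here $\sigma'$ is given by the formulas for the split form in the holomorphic variables $(\lambda,y)$, extended linearly in $X$. Similarly $\sigma''$ is given by the same formulas in $(\bar\lambda,\bar y)$, extended antilinearly in $X$.

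About the abstract representation $\pi$ we use two facts.
\begin{enumerate}
\item[(e)] For $\FF=\CC$, $\pi$ is spherical. For $\FF=\RR$, $\pi_K=\bigoplus_{j\geq0}\cH_j$, where $\cH_j$ is irreducible under $K$ and its highest weight is that of $\cH_0$ plus $j$ times that of $\fp_\CC$. See \cite{Vog81,Tam19}.
\item[(f)] For $\FF=\RR$ we have $\|d\pi(Y)^jv_0\|^2=j!\,(\alpha)_j(\beta)_j/(\gamma+1)_j$. This is \cite[Theorem 6.8 and Table 6.9]{Bry98}, which builds on \cite{BK94}. The numbers $\alpha,\beta,\gamma$ of Table~\ref{tab} are the $a,b,r_0$ of \cite{Bry98}, up to the order of the first two.
\end{enumerate}
Fact (f) is only used to simplify the coefficients in Theorem~\ref{thm:B} for $j\geq1$.

\subsection{An Iwasawa decomposition}

Let $z$ be as in \eqref{eq:spectral}. The pairs $c_i,\theta c_i$ generate commuting copies of $\mathfrak{sl}(2,\RR)$, and multiplying $2\times2$ matrices gives
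\begin{equation}\label{eq:Iwasawa}
 \exp(-z)=u\,b\,k(z),\qquad u=\exp\sum_i\frac{t_i\,\theta c_i}{1+t_i^2}\in\exp\fu,\qquad b=\exp\sum_i\tfrac12\log(1+t_i^2)[\theta c_i,c_i].
\end{equation}
By continuity in the $t_i$, this also holds in the covering group $G$.

\begin{lemma}\label{lem:Iwasawa}
Let $z\in\cJ$ and write $b=m\exp(sH)$ with $m\in\exp(\fm_0\cap\fp)$ and $s\in\RR$. Then
\begin{gather*}
 e^{-4s}=1+\|z\|^2+\|dn(z)\|^2+|n(z)|^2,\\
 {\det}_\FF(\Ad m|_\Lambda)^{-\frac12}e^{-\frac{N+2}2s}=e^{-Ns}\,{\det}_\FF\cB(z)^{-\frac14}.
\end{gather*}
For exceptional $\fg$ the last quantity equals $e^{-(N+2)s/3}$.
\end{lemma}

\begin{proof}
Both $\cJ$ and $\theta\cJ$ commute with $B$, so $b$ fixes $B$. Hence $m$ multiplies $B$ and $B^+$ by $e^s$, and $A$ by $e^{-s}$. Since $u$ fixes the unit vector $B^+$, we get $\|e^{\ad z}B^+\|=e^{-2s}$.

The four terms of the series $e^{\ad z}B^+$ have different degrees and are therefore orthogonal. For the linear term,
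\[ \|[B^+,z]\|^2=\langle z,[A,[B^+,z]]\rangle=-\langle z,[H',z]\rangle=\|z\|^2. \]
Pairing with $E$ shows that $\frac16\ad(z)^3B^+=-n(z)F$. Differentiating this identity gives
\[ \omega\big(x,\tfrac12\ad(z)^2B^+\big)=-\partial_xn(z)\qquad(x\in\cJ). \]
As $\omega(x,w)=(x,w^+)$ identifies $\cJ^*$ isometrically with the dual of $\cJ$, the quadratic term has norm $\|dn(z)\|$. This proves the first formula.

Next, $\exp(-z)\exp(\theta z)=u\,b^2\,\theta(u)^{-1}$. Apply both sides to $x\in\cJ$ and take the component in $\cJ$. This gives $\cB(z)=\Ad(b^2)|_\cJ$. Together with $\det(\Ad m|_\Lambda)=e^{(N-2)s}\det(\Ad b|_\cJ)$, it proves the second formula.

For exceptional $\fg$ we have $\fm_0=\FF Z\oplus[\fm_0,\fm_0]$. Since $Z$ has trace $N+2$ on $\Lambda$ and eigenvalue $3$ on $A$, it follows that $\det(\Ad m|_\Lambda)=e^{-(N+2)s/3}$.
\end{proof}

\section{Restriction to the Heisenberg parabolic subgroup}

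\subsection{A vector-valued model}

\begin{proposition}\label{prop:Mackey}
The representation $\pi$ can be realized on the $L^2$-sections of a flat Hilbert bundle $\cE$ over $\FF^\times\times\Lambda$, with $S$ acting by \eqref{eq:S} and parallel transport. Smooth vectors are smooth sections, point evaluations are continuous on $\pi^\infty$, and $d\pi=\sigma$ on $\pi^\infty$. For $\FF=\RR$, the fibres $\cE_\pm$ over $\{\pm\lambda>0\}$ have the same positive dimension.
\end{proposition}

\begin{proof}
The characters of the abelian normal subgroup $\exp(\Lambda^*\oplus\FF F)$ of $S$ are parametrized by $(\lambda,y)\in\FF\times\Lambda$ as in \eqref{eq:S}. By the Howe--Moore theorem no non-zero vector is fixed by $\exp(\FF F)$, so the spectral measure lives on $\{\lambda\neq0\}$. The group $\exp(\FF H)\exp(\Lambda)$ is transitive on each component of this set, with stabilizer of order $\eta$. The imprimitivity theorem now gives the realization. The vector fields coming from $\FF H\oplus\Lambda$ span every tangent space, so Sobolev's lemma gives the statements on smoothness and continuity.

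Let $\FF=\RR$. The algebra $\sigma(U(\fs_\CC))$ contains $\lambda$, the coordinates of $y$, and the operators $\lambda\partial_v$ and $\lambda^2\partial_\lambda$. By (a), for each $X\in\fg$ there are therefore $l\geq0$ and $u\in U(\fs_\CC)$ such that $F^lX-u$ lies in the Joseph ideal. For $f\in\pi^\infty$ we get
\[ (i\lambda)^ld\pi(X)f=d\pi(u)f=\sigma(u)f=(i\lambda)^l\sigma(X)f. \]
For $\FF=\CC$ the same argument applies to $\sigma'$ and $\sigma''$ separately.

Finally, $\Ad(w_1^2)=(-1)^{\ad H'}$ preserves $\fs$ and sends $F$ to $-F$. So for $\FF=\RR$ the operator $\pi(w_1^2)$ normalizes $\pi(S)$ and exchanges the two $S$-isotypic components $\{\pm\lambda>0\}$. Their multiplicities $\dim\cE_\pm$ must agree.
\end{proof}

\subsection{Reduction to an axis}

For $f\in\pi^\infty$ put
\[ \cR f(\lambda)=|\lambda|^{\eta(N+2)/4}f(\lambda,0). \]
By (d), $\cR$ vanishes on $d\pi(\fu)\pi^\infty$. It transforms $\sigma$ (or $\sigma'$, if $\FF=\CC$) into
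\begin{equation}\label{eq:Kirillov}
 F\mapsto i\lambda,\qquad H\mapsto-2\lambda\partial_\lambda,\qquad E\mapsto i\big(\lambda\partial_\lambda^2+(\tfrac14-\nu^2)\lambda^{-1}\big).
\end{equation}
For $s\in\RR$ we have $\cR f(e^{-2s}\lambda)=\cR(\pi(\exp sH)f)(\lambda)$. Each Sobolev norm of $\pi(\exp sH)f$ grows at most exponentially in $|s|$. Hence $\cR f$ grows at most polynomially as $|\lambda|\to\infty$.

The bundle $\cE$ is canonically trivial over each set $\RR_+\lambda\times\Lambda$, so the next statement makes sense.

\begin{proposition}\label{prop:reduction}
For every $f\in\pi^\infty$,
\begin{equation}\label{eq:reduction}
 f(\lambda,a,x)=\Phi\cdot\cR(\pi(\kappa)f)\big(r\lambda/|\lambda|\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $\zeta=a/\lambda$. By \eqref{eq:S} we have $f(\lambda,a,x)=(\pi(\exp(-\zeta A))f)(\lambda,0,x)$, and \eqref{eq:Iwasawa} reads
\[ \exp(-\zeta A)=\exp\Big(-\frac{\bar\zeta}{1+|\zeta|^2}B^+\Big)\exp\big(-\tfrac12\log(1+|\zeta|^2)H'\big)\,k(\zeta A). \]
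On $\{a=0\}$, the element $\exp(tB^+)$ acts as multiplication by $\psi(tn(x)/\lambda^2)$, by (c). By (b), the second factor replaces $\lambda$ by $\lambda_1=\rho\lambda/|\lambda|$. Therefore
\[ f(\lambda,a,x)=\psi\Big(-\frac{\bar a\,n(x)}{\lambda\rho^2}\Big)f_1(\lambda_1,0,x),\qquad f_1=\pi(k(\zeta A))f. \]
Now put $z=x/\lambda_1$, so that $f_1(\lambda_1,0,x)=(\pi(\exp(-z))f_1)(\lambda_1,0)$. Decompose $\exp(-z)=u\,m\exp(sH)k(z)$ as in Lemma~\ref{lem:Iwasawa}. On $\{y=0\}$ the element $u$ acts trivially by (d), and $m$ acts by ${\det}_\FF(\Ad m|_\Lambda)^{-\eta/2}$ by (b). The lemma gives $e^{-2s}=r/\rho$, and $\cB(z)=\cB(x/\rho)$. Hence
\[ f_1(\lambda_1,0,x)=\Big[(r/\rho)^{\frac N2}{\det}_\FF\cB(x/\rho)^{-\frac14}\Big]^\eta(\pi(\kappa)f)\big(r\lambda/|\lambda|,0\big).\qedhere \]
\end{proof}

\section{$K$-types}

\subsection{The real case}\label{sec:real}

Let $\FF=\RR$. We omit $d\pi$ from the notation. The elements $(Y,h,\overline Y)$ form an $\mathfrak{sl}_2$-triple with $(Y,\overline Y)=1$ and $(h,h)=2$.

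Let $v\in\pi_K$ with $hv=mv$. By \eqref{eq:Kirillov}, the function $\cR v$ solves
\[ g''+\big(-1+m\lambda^{-1}+(\tfrac14-\nu^2)\lambda^{-2}\big)g=0. \]
This is Whittaker's equation in the variable $2\lambda$. Since $\cR v$ has polynomial growth,
\begin{equation}\label{eq:defC}
 \cR v(\lambda)=W_{\frac m2,\nu}(2\lambda)\,C(v)\qquad(\lambda>0)
\end{equation}
for some $C(v)\in\cE_+$. This defines a linear map $C:\pi_K\to\cE_+$. It is non-zero by \eqref{eq:reduction}, because $\cE_+\neq0$ and $\pi_K$ is dense.

On solutions of the above equation, $Y$ acts by $-\lambda\partial_\lambda+\lambda-\frac m2$. The classical identity $tW_{\mu,\nu}'(t)=(\frac t2-\mu)W_{\mu,\nu}(t)-W_{\mu+1,\nu}(t)$ therefore gives
\begin{equation}\label{eq:CY}
 C(Yv)=C(v)\qquad(v\in\pi_K).
\end{equation}

Write $\fk^l$ and $\fp^l$ for the eigenspaces of $\ad h$ in $\fk_\CC$ and $\fp_\CC$. Then
\[ \fk_\CC=\fk^{-1}\oplus\fk^0\oplus\fk^1,\qquad \fk^0=\CC h\oplus(\fk\cap\fm)_\CC,\qquad\fp^0=(\fp\cap\fm)_\CC,\qquad\fp^2=\CC Y. \]
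The spaces $\fk^1$ and $\fp^1$ are abelian because $\fk^2=0$. So they are complementary Lagrangians, of dimension $N$, in the Heisenberg algebra $\fk^1\oplus\fp^1\oplus\CC Y$. We choose positive roots for $\fk$ so that $h$ is dominant. Then $Y$ is a highest weight vector of $\fp_\CC$.

\begin{lemma}\label{lem:ladder}
The largest eigenvalue of $h$ on $\cH_j$ is $m_0+2j$, and its eigenspace is the line spanned by $v_j:=Y^jv_0$. On $\pi_K$ we have $Y=Y_++Y_-$ with $Y_\pm\cH_j\subseteq\cH_{j\pm1}$.
\end{lemma}

\begin{proof}
The vectors killed by some power of $Y$ form a submodule of $\pi_K$. By \eqref{eq:CY} it lies in the kernel of $C$, so it is zero. Thus $Y$ is injective.

By (a) and (b), for $T\in\fm$ the element $2FT-\sum\omega([T,\widehat b_k],\widehat b_l)b_kb_l$ lies in the Joseph ideal. Conjugate it by an element of $\SL(2,\CC)$ which sends $(F,-H)$ to $(Y,h)$. This fixes $\fm$ and sends $V_\CC$ to $\fk^1\oplus\fp^1$. If $T\in\fk\cap\fm$, then $T$ preserves both Lagrangians, so $YT$ acts as an element of $\fp^1\fk^1+\CC Y$. As $Y$ is injective, $T$ acts by a scalar on the vectors killed by $\fk^1$. The top $h$-eigenspace of $\cH_j$ is killed by $\fk^1$ and is irreducible under $\fk^0$, so it is a line. In particular $v_0$ is a highest weight vector. By (e), $v_j\neq0$ is then a highest weight vector of $\cH_j$.

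The highest weights in $\fp_\CC\otimes\cH_j$ differ from that of $\cH_j$ by weights of $\fp_\CC$. Hence $\fp_\CC\cH_j\subseteq\cH_{j-1}\oplus\cH_j\oplus\cH_{j+1}$. The linear form $X\mapsto\langle Xv_j,v_j\rangle$ on $\fp_\CC$ is $\fk^0$-invariant. It vanishes, because $\fp\cap\fm$ has no $(\fk\cap\fm)$-invariants when $\fm$ is semisimple. Since $v_j\otimes\overline{v_j}$ generates the $K$-module $\cH_j\otimes\overline{\cH_j}$, the space $\fp_\CC\cH_j$ is orthogonal to $\cH_j$.
\end{proof}

\begin{lemma}\label{lem:recursion}
If $v\in\cH_j$ and $hv=mv$, then
\begin{equation}\label{eq:recursion}
 (m_0+2j-m)\,C(v)=C(Dv)+4(j+\gamma)\,C(Y_-v).
\end{equation}
\end{lemma}

\begin{proof}
Put $U_k=e_k-ie_k^+\in\fu_\CC$. From $[E,e_k]=-e_k^+$ and $[F,e_k^+]=-e_k$ we get $[h,U_k]=U_k$ and $[\overline Y,U_k]=-\overline U_k$. Thus $U_k=X_k+P_k$ with $X_k\in\fk^1$ and $P_k\in\fp^1$, and $X_k':=[\overline Y,P_k]=-\overline X_k$. Since $\fu$ is isotropic,
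\[ (X_k,X_l')=-\tfrac12(U_k,\theta\overline U_l)=\delta_{kl}. \]
So the Casimir element of $\fk$ is
\[ \Omega=\tfrac12h^2+\Omega_{\fk\cap\fm}+\sum_k(X_kX_k'+X_k'X_k). \]
We have $[X_k,Y]=0$ and $[X_k',Y]=-P_k$. Moreover $[X_k,P_k]=-Y$, because $([X_k,P_k],\overline Y)=-(X_k,X_k')=-1$. Therefore
\begin{equation}\label{eq:commutator}
 [\Omega,Y]=Y(2h+2+N)-2\sum_kP_kX_k=Y(2h+2+N)+2D-2\sum_kU_kX_k.
\end{equation}

Let $\Omega_j$ be the eigenvalue of $\Omega$ on $\cH_j$. Applying \eqref{eq:commutator} to $v_j$ gives $\Omega_{j+1}-\Omega_j=4(j+\gamma)+2$. Hence $\Omega_{j-1}-\Omega_j=-4(j+\gamma)+2$ for $j\geq1$, and Lemma~\ref{lem:ladder} gives
\[ [\Omega,Y]v=(4(j+\gamma)+2)\,Yv-8(j+\gamma)\,Y_-v\qquad(v\in\cH_j). \]
Each $U_kX_kv$ is an $h$-eigenvector in the kernel of $\cR$, so it is killed by $C$. Applying $C$ to the two expressions for $[\Omega,Y]v$ and using \eqref{eq:CY}, we find
\[ (4(j+\gamma)+2)\,C(v)-8(j+\gamma)\,C(Y_-v)=(2m+2+N)\,C(v)+2C(Dv). \]
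Since $4\gamma=2m_0+N$, this is \eqref{eq:recursion}.
\end{proof}

\begin{proposition}\label{prop:solution}
For $v\in\cH_j$,
\begin{equation}\label{eq:solution}
 C(v)=\sum_{l=0}^j\sum_{s\geq0}\binom{j+\gamma}l\frac{\langle D^sY_-^lv,v_{j-l}\rangle}{s!\,2^s\,\|v_{j-l}\|^2}\;C(v_0).
\end{equation}
In particular, $\dim\cE_\pm=1$.
\end{proposition}

\begin{proof}
We may assume $hv=mv$. Call the integer $d=m_0+2j-m\geq0$ the \emph{depth} of $v$. The operator $D$ lowers the depth by $2$, and $Y_-$ lowers it by $4$. So \eqref{eq:recursion} determines $C$ from its values in depth zero. These are $C(v_j)=C(v_0)$ by \eqref{eq:CY}, and the right hand side of \eqref{eq:solution} has the same values. It remains to check that it satisfies \eqref{eq:recursion}.

The $X_k$ commute with $Y$ and preserve each $\cH_j$, so $D$ commutes with $Y_-$. Let $c_{l,s}(v)$ be the scalar in the $(l,s)$-term of \eqref{eq:solution}. It vanishes unless $2s+4l=d$. With the convention that terms with a negative index are zero,
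\[ c_{l,s-1}(Dv)=2s\,c_{l,s}(v),\qquad 4(j+\gamma)\,c_{l-1,s}(Y_-v)=4l\,c_{l,s}(v). \]
The second identity uses $(j+\gamma)\binom{j-1+\gamma}{l-1}=l\binom{j+\gamma}l$. Summing over $l$ and $s$ gives \eqref{eq:recursion}.

By \eqref{eq:solution} and \eqref{eq:reduction}, all $K$-finite vectors take their values on $\{\lambda>0\}$ in the line $\CC\,C(v_0)$. They are dense, so this line is $\cE_+$.
\end{proof}

\subsection{The complex case}

Let $\FF=\CC$ and let $f_0\neq0$ be a $K$-fixed vector.

\begin{proposition}\label{prop:complex}
The flat bundle $\cE$ is trivial of rank one, and $f_0$ is a multiple of $\Phi\,rK_{2\nu}(2r)$.
\end{proposition}

\begin{proof}
As $iH\in\fk$, the section $g=\cR f_0$ is parallel along the circles $|\lambda|=\mathrm{const}$. As $tE-\bar tF\in\fk$ for all $t\in\CC$, we have $\sigma'(E)f_0=\sigma''(F)f_0=i\bar\lambda f_0$. By \eqref{eq:Kirillov} this means $(\lambda^2\partial_\lambda^2+\frac14-\nu^2)g=|\lambda|^2g$. In the variable $t=|\lambda|$ the equation reads
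\[ \big((t\partial_t-1)^2-4\nu^2\big)g=4t^2g. \]
Polynomial growth forces $g=|\lambda|K_{2\nu}(2|\lambda|)\,e$, where $e$ is a global parallel section. By \eqref{eq:reduction}, $f_0=\Phi\,rK_{2\nu}(2r)\,e$. The dense subspace $\sigma(U(\fg))f_0$ then consists of functions times $e$, so $e$ spans $\cE$.
\end{proof}

We normalize $f_0=\Phi\,rK_{2\nu}(2r)$ and put $f_{j,X}=\sigma'(X)^jf_0$ for $X\in\fg$ and $j\geq0$. These functions span $\pi_K$, because $\fg\otimes_\RR\CC$ is the sum of $\fk_\CC$ and its holomorphic factor. They satisfy $\pi(k)f_{j,X}=f_{j,\Ad(k)X}$. By \eqref{eq:reduction} it is therefore enough to compute $\cR f_{j,X}$.

Put $B_1=B$ and $B_2=B^+$. Let $\fv=[\cJ,B^+]\oplus\CC B_1\oplus\CC B_2$ be the sum of the eigenspaces of $\ad Z$ for the eigenvalues $-2$ and $-3$.

\begin{proposition}\label{prop:generating}
Let $\Gamma_{kl}=\langle e^{-t\ad X}B_k,B_l\rangle$ for $k,l=1,2$, and let $\Delta$ be the determinant of the orthogonal compression of $e^{-t\ad X}$ to $\fv$. For $t$ near $0$,
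\begin{equation}\label{eq:generating}
 \sum_{j\geq0}\frac{t^j}{j!}\cR f_{j,X}(\lambda)=\frac{\Delta^{\frac12}\,|\lambda|}{\Gamma_{11}(\det\Gamma)^{\frac N4}}\exp\Big(i\,\frac{\lambda\Gamma_{21}+\bar\lambda\Gamma_{12}}{\Gamma_{11}}\Big)K_{2\nu}\Big(\frac{2|\lambda|\sqrt{\det\Gamma}}{\Gamma_{11}}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Write $g\in G$ as $g=u\,m\exp(\xi F)\exp(sH)k$ with $u\in\exp\fu$, $m\in\exp(\fm_0\cap\fp)$, $\xi\in\CC$, $s\in\RR$ and $k\in K$. As in the proof of Proposition~\ref{prop:reduction},
\[ \cR(\pi(g)f_0)(\lambda)={\det}_\CC(\Ad m|_\Lambda)^{-1}\psi(\lambda\xi)\,e^{-2s}|\lambda|\,K_{2\nu}(2e^{-2s}|\lambda|). \]
Let $\Gamma(g)$ be the Gram matrix of the two vectors $\Ad(g^{-1})B_l$. Let $\Delta(g)$ be the Gram determinant of the image under $\Ad(g^{-1})$ of an orthonormal basis of $\fv$. If $\Ad(m)A=\mu A$, then
\[ \Ad(kg^{-1})B_1=\mu e^sB_1,\qquad\Ad(kg^{-1})B_2=\mu(e^{-s}B_2+\xi e^sB_1). \]
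Hence $\Gamma_{11}(g)=\mu^2e^{2s}$, $\Gamma_{21}(g)=\xi\,\Gamma_{11}(g)$ and $\det\Gamma(g)=\mu^4$. Similarly $\Delta(g)^{1/2}=\mu^{N+2}\det_\CC(\Ad m|_\Lambda)^{-1}$. So $\cR(\pi(g)f_0)(\lambda)$ is the right hand side of \eqref{eq:generating} with $\Gamma(g)$ and $\Delta(g)$ in place of $\Gamma$ and $\Delta$.

Take $g=\exp(tX)$, expand in powers of $t$ and $\bar t$, and keep the terms free of $\bar t$. On the left this gives $\sum_jt^j\cR f_{j,X}/j!$. On the right it removes $\Ad(g^{-1})$ from the antilinear argument of each inner product, which turns $\Gamma(g)$ and $\Delta(g)$ into $\Gamma$ and $\Delta$.
\end{proof}

Propositions~\ref{prop:complex} and \ref{prop:generating} prove Theorem~\ref{thm:C}(2). For $F_4(\CC)$ we have $N=7$ and $2\nu=\frac12$, so the Bessel function is elementary.

\section{$L^2$-models for minimal representations}

\subsection{The group action}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
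By Propositions~\ref{prop:Mackey}, \ref{prop:solution} and \ref{prop:complex}, $\pi$ is realized on $L^2(\FF^\times\times\Lambda)$, with $S$ acting by \eqref{eq:S} and $d\pi=\sigma$. By the imprimitivity theorem, the commutant of $\pi(S)$ consists of the locally constant functions. The parabolic subalgebra $\fq=\fm\oplus\fs$ is maximal and does not contain $\Ad(w_1)A=-B^+$. So $S$, $M_0$ and $w_1$ generate $G$.

The representation $\pi$ and the fibrewise metaplectic representation of the universal cover of $M_0$ induce the same automorphisms of $\pi(S)$. On each component of $\FF^\times\times\Lambda$ they therefore differ by a character. This character is trivial since $\fm$ is semisimple.

Let $\FF=\RR$. The elements $A+\theta A$, $B+\theta B$ and $F-E=ih$ form a standard basis of a copy of $\so(3)$. Hence $w_1^4=\exp(2\pi ih)$. This element is central and acts by $e^{2\pi im_0}=\varsigma^2$. The automorphism $\Ad(w_1^2)$ is $+1$ on $\RR H\oplus\RR A\oplus\cJ^*$ and $-1$ on $\cJ\oplus\RR B\oplus\RR F$. The substitution $(\lambda,a,x)\mapsto(-\lambda,-a,x)$ induces the same automorphism of \eqref{eq:S}. So $\pi(w_1^2)$ is this substitution times constants $c_\pm$ on $\{\pm\lambda>0\}$, and $c_+c_-=\varsigma^2$. We choose the identification $\cE_-\simeq\CC$ so that $c_+=\varsigma$. Then
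\begin{equation}\label{eq:w1squared}
 \pi(w_1^2)f(\lambda,a,x)=\varsigma f(-\lambda,-a,x).
\end{equation}

Now let $\FF$ be arbitrary and $f\in\pi^\infty$. Integrating (c) along characteristics gives
\[ \pi(\exp tB^+)f(\lambda,a,x)=\psi\Big(\frac{t\,n(x)}{\lambda(\lambda-ta)}\Big)f(\lambda-ta,a,x) \]
whenever the segment $[\lambda,\lambda-ta]$ avoids $0$. The identity
\[ \exp\big(\varphi(A-B^+)\big)=\exp\big(\tan\tfrac\varphi2\,A\big)\exp\big(-\sin\varphi\,B^+\big)\exp\big(\tan\tfrac\varphi2\,A\big)\qquad(|\varphi|<\pi) \]
holds in $\SL(2,\RR)$, and by continuity in $G$. For $\varphi=\pm\frac\pi2$ it yields
\[ \pi(w_1^{\pm1})f(\lambda,a,x)=\psi\Big(-\frac{n(x)}{\lambda a}\Big)f(\pm a,\mp\lambda,x)\qquad\text{if }0\notin[\lambda,\pm a]. \]
The upper sign gives \eqref{eq:w1} almost everywhere if $\FF=\CC$, and for $\lambda a>0$ if $\FF=\RR$. For $\lambda a<0$ write $w_1=w_1^{-1}w_1^2$, and use the lower sign and \eqref{eq:w1squared}.
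\end{proof}

\subsection{The formula for $K$-finite vectors}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Consider the $K$-map $\cH_0\otimes\fp_\CC^{\otimes j}\to\cH_j$ which sends $v\otimes T_1\otimes\cdots\otimes T_j$ to the $\cH_j$-component of $T_1\cdots T_jv$. The Cartan component $\cT_j$ has multiplicity one in the tensor product. So this map vanishes on $\cT_j^\perp$, and on $\cT_j$ it is the map $\tau\mapsto f_\tau$, which is $\|v_j\|$ times an isometry. The adjoint of $Y$ is $-\overline Y$, and hence
\begin{align*}
 \langle D^sY_-^lf_\tau,v_{j-l}\rangle&=(-1)^l\big\langle f_{D^s\tau},\overline Y^lY^{j-l}v_0\big\rangle\\
 &=(-1)^l\|v_j\|^2\big\langle D^s\tau,\ v_0\otimes\overline Y^{\otimes l}\otimes Y^{\otimes(j-l)}\big\rangle.
\end{align*}
Only the component of $\tau$ with $h$-eigenvalue $m=m_0+2j-4l-2s$ contributes to this pairing. By (f),
\[ (-1)^l\binom{j+\gamma}l\frac{\|v_j\|^2}{\|v_{j-l}\|^2}=\frac{(-j)_l(1-\alpha-j)_l(1-\beta-j)_l}{l!}. \]
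Inserting this into \eqref{eq:solution} and \eqref{eq:defC} gives $\cR f_\tau$ on $\{\lambda>0\}$. Then \eqref{eq:reduction} gives the stated formula, with $c=C(v_0)$. The values for $\lambda<0$ follow from \eqref{eq:w1squared}.
\end{proof}

\subsection{The case $\fg=\ff_{4(4)}$}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Here $\fk=\mathfrak{su}(2)\oplus\mathfrak{sp}(3)$ and $\cH_0=\CC^2\boxtimes\CC$. By \cite[\S6.1]{Fra24} we may identify $\cJ$ with $\Sym(3,\RR)$ so that $n=\det$ and $\|x\|^2=\tr x^2$. The unit matrix $\mathbf 1$ is $\sqrt2$ times the element called $C$ there, and \eqref{eq:spectral} is the usual spectral decomposition. Expressing $r$ by the eigenvalues of $x$ gives $r^2=\rho^{-4}\det(\rho^2+x^2)$.

We have $N=7$, $\nu=\frac14$, $m_0=\frac12$ and $W_{1/4,1/4}(t)=t^{1/4}e^{-t/2}$. So by Theorem~\ref{thm:B}, up to a constant,
\[ f_\tau=\rho^{-\frac32}r^{-\frac12}e^{-r}\exp\Big(-\frac{ia\det x}{\lambda\rho^2}\Big)\langle\kappa\tau,v_0\rangle\qquad(\tau\in\cH_0,\ \lambda>0). \]

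The elements $A+\theta A$, $B+\theta B$ and $ih$ act on $\cH_0$ by $\frac12\mathbf i$, $\frac12\mathbf j$ and $\frac12\mathbf k$, where $\mathbf i,\mathbf j,\mathbf k$ satisfy the quaternion relations and $\mathbf kv_0=iv_0$. By \cite[Proposition 6.1.6]{Fra24}, the ideal $\mathfrak{su}(2)$ is spanned by $(1+\theta)(B+\mathbf 1)$, an element of $(1+\theta)(\RR A\oplus\cJ^*)$ and an element of $\RR(E-F)\oplus\fm$. For $z\in\cJ$, the element $(1+\theta)(z-\tr(z)B)$ is orthogonal to all three. It therefore lies in $\mathfrak{sp}(3)$ and kills $\cH_0$. It follows that $\kappa$ acts on $\cH_0$ by $e^{-\vartheta\mathbf j/2}e^{-\phi\mathbf i/2}$.

Choose $\tau_\pm\neq0$ with $\mathbf i\tau_\pm=\pm i\tau_\pm$. Since $\mathbf j=\mathbf k\mathbf i$, we have $\langle\mathbf j\tau_\pm,v_0\rangle=\mp\langle\tau_\pm,v_0\rangle$. Thus
\[ \langle\kappa\tau_\pm,v_0\rangle=e^{\mp i\phi/2}\big(\cos\tfrac\vartheta2\pm\sin\tfrac\vartheta2\big)\langle\tau_\pm,v_0\rangle, \]
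and $f_{\tau_\pm}$ is a multiple of $f_\pm$ on $\{\lambda>0\}$. Finally, $w_1^2\tau_\pm=\pm i\tau_\pm$ and $\varsigma=i$ give $f_{\tau_\pm}(-\lambda,-a,x)=\pm f_{\tau_\pm}(\lambda,a,x)$.
\end{proof}

\begin{remark}
In \cite[Remark 6.2.2]{Fra24}, $F_{4(4)}$ is excluded because one would have to halve an angle which is only given modulo $2\pi$. That angle is $\frac\pi2-\vartheta$, and $\vartheta$ is a globally defined real-valued function. So no vector-valued functions are needed.
\end{remark}

\section{Smooth vectors}

\begin{lemma}\label{lem:adjoint}
For $X\in\fq=\fm\oplus\fs$, $f\in\cD_{\max}$ and $v\in\pi^\infty$,
\begin{equation}\label{eq:adjoint}
 \langle\sigma(X)f,v\rangle=-\langle f,\sigma(X)v\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Consider the Schwartz functions on $\FF\times\Lambda$ which vanish for $\lambda$ outside a compact subset of $\FF^\times$. By Theorem~\ref{thm:A}, this dense subspace is invariant under $M_0S$, and on it the generator of $\pi(\exp tX)$ is $\sigma(X)$. It is therefore a core for this skew-adjoint generator. Since the coefficients of $\sigma(X)$ are polynomial in $y$ and $\bar y$, the space $C_c^\infty(\FF^\times\times\Lambda)$ is also a core. For $v$ in the latter space, \eqref{eq:adjoint} is integration by parts. So it holds for all $v$ in the domain of the generator.
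\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Formula \eqref{eq:w1} defines $\pi(w_1)$ on all smooth functions on $\{\lambda a\neq0\}$. We claim that on these functions
\begin{equation}\label{eq:intertwine}
 \pi(w_1)\sigma(X)\pi(w_1)^{-1}=\sigma(\Ad(w_1)X)\qquad(X\in\fg).
\end{equation}
Both sides are differential operators, and they agree on $\pi^\infty$. This space is stable under multiplication by polynomials. By the transitivity of $S$, it contains for each point a function which does not vanish there. So every finite jet at a point is the jet of a smooth vector, and the claim follows.

Let $\cD$ be the space of $f\in\cD_{\max}$ for which $\pi(w_1)f$ extends smoothly to $\FF^\times\times\Lambda$. Clearly $\pi^\infty\subseteq\cD$. By \eqref{eq:intertwine}, $\cD$ is stable under $\sigma(\fg)$ and $\pi(w_1)\cD\subseteq\cD_{\max}$.

The elements $X\in\fg$ for which \eqref{eq:adjoint} holds for all $f\in\cD$ and $v\in\pi^\infty$ form a Lie subalgebra. It contains $\fq$ by Lemma~\ref{lem:adjoint}. It contains $\Ad(w_1^{-1})\fq$ by the same lemma applied to $\pi(w_1)f$ and $\pi(w_1)v$. So it equals $\fg$. Since $\pi^\infty$ is a core for the generator of every one-parameter subgroup, $\cD$ lies in the domain of all these generators, and they act on it by $\sigma$. In particular they preserve $\cD$. Hence $\cD=\pi^\infty$.

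Let $\FF=\CC$ and $f\in\cD_{\max}$, and put $g=\pi(w_1)f$. By \eqref{eq:intertwine}, the functions $\sigma(u)g$ with $u\in U(\fs)$ are square integrable on $\{\lambda a\neq0\}$. So all partial derivatives of $g$, computed away from $\{a=0\}$, are locally square integrable on $\CC^\times\times\Lambda$. Let $\chi\in C_c^\infty(\CC)$ be equal to $1$ near $0$. Because $\{a=0\}$ has real codimension two, the gradients of $\chi(a/\varepsilon)$ are bounded in $L^2_{\mathrm{loc}}$ and tend weakly to zero as $\varepsilon\to0$. Cutting off with $1-\chi(a/\varepsilon)$ therefore shows that these partial derivatives are the distributional derivatives of $g$. By Sobolev's lemma $g$ is smooth, so $\cD=\cD_{\max}$.

Let $\FF=\RR$. Multiplication by $\sgn(\lambda)$ preserves $\cD_{\max}$ and commutes with $\sigma(\fg)$. If it preserved $\pi^\infty$, it would be a non-scalar endomorphism of the irreducible module $\pi_K$. Hence $\pi^\infty\neq\cD_{\max}$.
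\end{proof}

\end{document}
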